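\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\vol}{\mathrm{vol}}

\title{Directed Network Design with a Constant Number of Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feldman and Ruhl [SIAM Journal on Computing, Vol 36, 2006] showed that a cheapest subgraph of a digraph connecting a fixed number of terminal pairs can be found in polynomial time. Much less is known when the terminals ask for several units of flow. Chitnis et al.\ [Algorithmica, Vol 77, 2017] considered two terminals that need $k_1$ units in one direction and $k_2$ units in the other. They solved the case $k_2=1$ and left the general case open, already for $k_1=k_2=2$. In this work we settle this problem. More generally, we show that for arbitrary nondecreasing subadditive arc costs, cheapest integral capacities supporting each of several flow requirements can be found in polynomial time whenever the total requirement is constant. We also give a polynomial time algorithm for minimum concave cost flow in digraphs with a fixed number of commodities, and we show that in this second problem concavity cannot be weakened to subadditivity unless $\mathrm{P}=\mathrm{NP}$. Both algorithms rest on a principle from the theory of directed width measures: if each path crosses the cuts of a decomposition few times, then a union of few paths has small width. We apply this principle to the unknown optimum instead of the input, which may be an arbitrary digraph.

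\medskip\noindent
\emph{Keywords:} Directed Steiner Network, Network Synthesis, Concave Cost Flows, Zig-Zag Number, Carving Width
\end{abstract}

\section{Introduction}

In the \emph{directed Steiner network} problem we are given a digraph with nonnegative arc weights and $k$ pairs of terminals. The goal is to find a subgraph of minimum weight that contains a path for each pair. Feldman and Ruhl \cite{FR} solved this problem in time $n^{O(k)}$. Their result stands out because problems about several paths in a digraph tend to be hard for very few paths. For instance, finding two disjoint paths is NP-complete \cite{FHW}.

It is natural to ask what happens when the terminals need a given amount of flow and the price of an arc depends on the capacity installed on it. A first step was taken by Chitnis, Esfandiari, Hajiaghayi, Khandekar, Kortsarz and Seddighin \cite{CEHKKS}. In their problem, called 2-SCSS-$(k_1,k_2)$, one has to choose $k_1$ paths from $s$ to $t$ and $k_2$ paths from $t$ to $s$. An arc of weight $\omega$ that lies on $y_1$ paths of the first kind and $y_2$ paths of the second kind costs $\omega\cdot\max\{y_1,y_2\}$. They solved 2-SCSS-$(k,1)$ in time $n^{O(k)}$. They also showed that the structural property behind their algorithm fails when $\min\{k_1,k_2\}\ge2$, and they left that case open. To the best of our knowledge, no polynomial time algorithm has been found since, even for $k_1=k_2=2$.

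In this work we give such an algorithm for all fixed $k_1$ and $k_2$. Indeed, we allow any fixed number of requirements and a large class of cost functions.

We need some notation to state the result. Let $G=(V,E)$ be a digraph with $n$ vertices and $m$ arcs, and let $|G|=n+m$. The \emph{balance} $\partial f(v)$ of a function $f:E\to\N$ at a vertex $v$ is the sum of $f$ over the arcs leaving $v$ minus its sum over the arcs entering $v$. A \emph{scenario} is a nonzero function $b:V\to\Z$ whose values sum to zero. Its \emph{size} is the sum of its positive values. A \emph{$b$-flow} is a function $f:E\to\N$ with $\partial f=b$. A capacity vector $x:E\to\N$ \emph{supports} $b$ if some $b$-flow satisfies $f\le x$. A function $c$ is \emph{subadditive} if $c(y+y')\le c(y)+c(y')$ for all $y,y'$.

Cost functions are given by oracles, and running times count arithmetic operations, comparisons and oracle calls. We write $F$ for a computable function. Feasibility is easy to test in all our problems, so we assume that instances are feasible.

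\begin{theorem}[Main Theorem]\label{thm:main}
Let $G=(V,E)$ be a digraph, and for each arc $e$ let $c_e:\N\to\R_{\ge0}$ be nondecreasing and subadditive, with $c_e(0)=0$. Let $b_1,\dots,b_p$ be scenarios whose sizes sum to $D$. One can find in time $F(D)\cdot|G|^{O(pD)}$ a capacity vector $x:E\to\N$ such that
\begin{enumerate}
\item[(i)] $x$ supports each of $b_1,\dots,b_p$, and
\item[(ii)] subject to (i), the cost $\sum_{e\in E}c_e(x(e))$ is minimum.
\end{enumerate}
\end{theorem}

In Theorem \ref{thm:main} the scenarios use the network one at a time, as in the network synthesis problem of Gomory and Hu \cite{GH}. Our second theorem deals with demands that use it simultaneously. A \emph{commodity} consists of distinct vertices $s_i,t_i$ and a real demand $d_i>0$. A \emph{routing} assigns to each commodity a real valued flow of value $d_i$ from $s_i$ to $t_i$. The \emph{load} of an arc is the total flow on it.

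\begin{theorem}\label{thm:concave}
Let $G=(V,E)$ be a digraph, and for each arc $e$ let $c_e:\R_{\ge0}\to\R_{\ge0}$ be nondecreasing and concave, with $c_e(0)=0$. Given $k\ge2$ commodities, one can find in time $F(k)\cdot|G|^{O(k\log k)}$ a routing whose loads $x$ minimize $\sum_{e\in E}c_e(x(e))$. This routing uses one path per commodity.
\end{theorem}

The functions in Theorem \ref{thm:concave} may jump at $0$, so fixed charges are allowed. When all commodities have the same source, the problem is solved by the send-and-split method of Erickson, Monma and Veinott \cite{EMV}. For arbitrary terminal pairs it is known as directed buy-at-bulk network design, and it has been studied from the viewpoint of approximation \cite{Ant}. We are not aware of an earlier exact polynomial time algorithm for every fixed $k$.

\subsection{Applications}

\subsubsection{First Examples}

\paragraph{Directed Steiner Networks.}
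Let $c_e(x)$ be the weight of $e$ for every $x>0$. This function is concave and subadditive. Hence each of our theorems implies that the directed Steiner network problem is solvable in polynomial time for fixed $k$. In this special case the algorithm of \cite{FR} is faster than ours.

\subsubsection{New Applications}

\paragraph{Two Terminals with Demands.}
Let $b_1$ send $k_1$ units from $s$ to $t$, let $b_2$ send $k_2$ units from $t$ to $s$, and let $c_e(x)=\omega(e)\cdot x$. Any solution of 2-SCSS-$(k_1,k_2)$ defines a capacity vector of the same cost that supports both scenarios. Conversely, path decompositions of the two flows turn such a capacity vector into a solution of no greater cost. Theorem \ref{thm:main} with $p=2$ therefore answers the question of \cite{CEHKKS}.

\begin{corollary}
2-SCSS-$(k_1,k_2)$ can be solved in time $F(k_1+k_2)\cdot|G|^{O(k_1+k_2)}$.
\end{corollary}

\paragraph{Soft Capacities.}
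Suppose that each copy of an arc $e$ costs $\omega(e)$ and provides capacity $u(e)$, and that any number of copies may be bought \cite{CCKK}. The function $\omega(e)\lceil x/u(e)\rceil$ is subadditive. Thus directed survivable network design with soft capacities is solvable in polynomial time when the connectivity requirements have a constant sum.

\paragraph{Commodities with Several Sources and Sinks.}
Theorem \ref{thm:concave} extends to commodities with several sources and sinks and real supplies, provided that the total number $k$ of these terminals is fixed. After cycles are removed, the amounts that a commodity ships between its sources and sinks form a point of a transportation polytope. Writing these points as convex combinations of vertices expresses the routing as a convex combination of routings that realize vertices. By concavity, one of them is no more expensive. A vertex has a forest as its support, so each choice of vertices gives fewer than $k$ ordinary commodities. It suffices to try all $F(k)$ choices.

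\paragraph{Equilibria of Cost Sharing Games.}
Consider $k$ players, each of whom chooses a path between two given vertices of a digraph. When $y$ players use an arc $e$, each of them pays $a_e(y)\ge0$, where $a_e$ is nonincreasing. Fair cost sharing \cite{ADKTWR} is the case $a_e(y)=\omega(e)/y$. Computing a pure Nash equilibrium is PLS-complete when $k$ is part of the input \cite{Syr}.

Every minimizer of Rosenthal's potential $\sum_e\sum_{y=1}^{x(e)}a_e(y)$ is an equilibrium \cite{Ros}. The inner sum, interpolated linearly and kept constant beyond $k$, is a nondecreasing concave function of $x(e)$. So Theorem \ref{thm:concave} applies with unit demands.

\begin{corollary}
In a cost sharing game on a digraph with $k\ge2$ players, a pure Nash equilibrium of minimum potential can be computed in time $F(k)\cdot|G|^{O(k\log k)}$.
\end{corollary}

\subsection{Hardness Results}

The directed Steiner network problem is W[1]-hard with respect to the number of pairs \cite{GNS}, and 2-SCSS-$(k,1)$ is W[1]-hard with respect to $k$ \cite{CEHKKS}. So unless $\mathrm{FPT}=\mathrm{W[1]}$, the exponents in our theorems cannot be made constant, even if $p=2$ in Theorem \ref{thm:main}.

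If each arc can be bought only once, the costs are not subadditive and Theorem \ref{thm:main} does not apply. That version is hard already for one root and two sinks \cite{CLNV}. One might also hope that subadditivity suffices for simultaneous demands. The next proposition rules this out.

\begin{proposition}\label{prop:hard}
Finding a cheapest routing with one path per commodity is NP-hard for four commodities, even if the demands are $1$ or $2$ and each cost function has the form $\omega(e)\lceil x/u(e)\rceil$.
\end{proposition}

\subsection{Proof Techniques and Organization of the Paper}

Our starting point is the metatheorem of de Oliveira Oliveira \cite{dOO} for digraphs of bounded directed treewidth. Its central observation is that the number of arcs in a cut matters less than the number of times a single path can cross it. If this zig-zag number is at most $z$ for all cuts of a decomposition, then a union of $k$ paths has at most $kz$ arcs in each cut. Such unions can be assembled by dynamic programming over their frontiers.

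Our input digraphs need not have any decomposition of this kind. We show that \emph{an optimal solution} has one. A path crosses the boundary of a set with $a$ leaving arcs at most $2a+1$ times. It is therefore enough to find cuts of the solution that are small in one direction. The proofs have three parts.

\begin{enumerate}
\item A minimal capacity vector has many sets whose outgoing capacity is exhausted by one scenario. The flows of the other scenarios can cross these sets only a few times. We merge $p$ chains of such sets into a decomposition of width $O(pD)$ (Theorem \ref{thm:minimal}).
\item An optimal routing for concave costs consists of shortest paths with respect to lengths that depend on the routing itself. Cuts that are small in one direction are obtained by growing balls in this metric. This gives width $O(k\log k)$ (Theorem \ref{thm:geodesic}).
\item The algorithm does not know the decomposition, so it cannot keep partial solutions disjoint. By subadditivity, overlaps never raise the cost. Hence a partial solution can be described by its balance alone (Theorem \ref{thm:dp}).
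\end{enumerate}

Several ingredients come from earlier work. Feldmann and Marx \cite{FM} proved that minimal directed Steiner networks have cutwidth $O(k)$, and they gave an algorithm for instances with an optimum of small treewidth. Part 1 extends the first result to higher connectivity, with a weaker dependence on the number of pairs. Part 3 is a variant of their algorithm and of send-and-split \cite{EMV}. Chains of tight cuts \cite{PQ}, the linearization of concave costs at an optimum \cite{Yag} and region growing \cite{LR} are classical.

The directed $k$ disjoint shortest paths problem was recently solved for every fixed $k$ by Cao, Qi and Wang \cite{CQW}, by Amiri \cite{Ami}, and by Lochet, Ramanujan and Saurabh \cite{LRS}. The last paper uses guillotine cuts and sketches a running time of $n^{O(k\log k)}$. A width bound like Theorem \ref{thm:geodesic} may well follow from these arguments, and we claim no priority for it. For undirected graphs covered by shortest paths see \cite{CFHKLR}. In all these problems the lengths are part of the input, whereas in Theorem \ref{thm:concave} they are unknown.

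Section \ref{sec:prelim} fixes notation. The three parts above are carried out in Sections \ref{sec:minimal}, \ref{sec:geodesic} and \ref{sec:dp}. In Section \ref{sec:proofs} we prove Theorems \ref{thm:main} and \ref{thm:concave}, and in Section \ref{sec:hard} we prove Proposition \ref{prop:hard}. Section \ref{sec:conclusion} lists some open questions.

\section{Flows, Cuts and Carvings}\label{sec:prelim}

Digraphs may have parallel arcs but no loops, and paths are simple and directed. For $X\subseteq V$ we denote by $\delta^+(X)$ and $\delta^-(X)$ the sets of arcs leaving and entering $X$, and by $\delta(X)$ their union. A subscript indicates the digraph when necessary. Functions on vertices or arcs are extended to sets by summation.

A flow is \emph{acyclic} if the arcs on which it is positive contain no cycle. By subtracting at most $m$ cycles, any $b$-flow can be made acyclic without increasing it on any arc. An acyclic $b$-flow is a sum of $r$ paths, where $r$ is the size of $b$. In particular, at most $r$ units enter any vertex and at most $r$ units leave it.

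The next proposition is the form in which we count the zig-zags of paths.

\begin{proposition}\label{prop:cross}
Let $f$ be a $b$-flow, where $b$ has size $r$, and let $X\subseteq V$. Then $f(\delta^+(X))$ and $f(\delta^-(X))$ differ by at most $r$. Likewise, if the arcs of a digraph are partitioned into $k$ paths, then $|\delta^+(X)|$ and $|\delta^-(X)|$ differ by at most $k$.
\end{proposition}
\begin{proof}
Summing the balances over $X$ gives $f(\delta^+(X))-f(\delta^-(X))=b(X)$, and $|b(X)|\le r$. For the second claim, note that each path alternates between leaving and entering $X$.
\end{proof}

We will use the following form of the max-flow min-cut theorem.

\begin{theorem}[Gale \cite{Gale}]\label{thm:gale}
A capacity vector $x:E\to\N$ supports a scenario $b$ if and only if $x(\delta^+(X))\ge b(X)$ for every $X\subseteq V$.
\end{theorem}

Our decompositions are the carvings of Seymour and Thomas \cite{ST}. In the terminology of \cite{dOO}, they are olive-tree decompositions in which all vertices are mapped to leaves.

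\begin{definition}[Carving]
A \emph{carving} of a digraph $H$ is a rooted binary tree whose leaves are the vertices of $H$. For a node $u$, let $V(u)$ be the set of leaves in the subtree rooted at $u$. The \emph{width} of the carving is $\max_u|\delta_H(V(u))|$.
\end{definition}

\section{Minimal Capacity Vectors}\label{sec:minimal}

In this section we fix scenarios $b_1,\dots,b_p$ of sizes $r_1,\dots,r_p$, and we let $D=\sum_jr_j$. A capacity vector is \emph{feasible} if it supports each scenario. A feasible vector is \emph{minimal} if lowering any positive entry by one destroys feasibility.

Fix a minimal vector $x$, and let $H$ be the digraph on $V$ formed by the arcs with $x(e)>0$. For each $j$, fix an acyclic $b_j$-flow $f_j\le x$. The arcwise maximum of these flows is feasible, so minimality gives
\begin{equation}\label{eq:max}
x(e)=\max_jf_j(e)\qquad\text{for every arc }e.
\end{equation}
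We say that $X\subseteq V$ is \emph{$j$-tight} if $x(\delta^+(X))=b_j(X)$.

\begin{lemma}\label{lem:critical}
Every arc of $H$ leaves a $j$-tight set for some $j$.
\end{lemma}
\begin{proof}
Lower the capacity of the arc by one. By minimality and Theorem \ref{thm:gale}, the inequality for some $j$ and some $X$ becomes false. It was true before, so the arc leaves $X$. Since both sides are integers, it held with equality.
\end{proof}

The next lemma says that one chain of tight sets separates all pairs of vertices that tight sets of the same scenario can separate.

\begin{lemma}\label{lem:chain}
For each $j$ there is a chain $\emptyset=X^j_0\subset X^j_1\subset\dots\subset X^j_{m_j}=V$ of $j$-tight sets such that every $j$-tight set is a union of some of the layers $X^j_i\setminus X^j_{i-1}$.
\end{lemma}
\begin{proof}
The function $X\mapsto x(\delta^+(X))-b_j(X)$ is submodular, and it is nonnegative by Theorem \ref{thm:gale}. Its zeros are the $j$-tight sets, which are therefore closed under union and intersection. They include $\emptyset$ and $V$. Take a maximal chain of $j$-tight sets. If $X$ is $j$-tight, then $X^j_{i-1}\cup(X\cap X^j_i)$ is $j$-tight and lies between two consecutive members of the chain. By maximality it equals one of them. Hence $X$ either contains the $i$-th layer or avoids it.
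\end{proof}

A tight set has few leaving arcs by definition. Because $H$ is a union of few paths, it also has few entering arcs.

\begin{lemma}\label{lem:narrow}
If $X$ is $j$-tight, then $|\delta_H(X)|\le(p+1)r_j+D$.
\end{lemma}
\begin{proof}
We have $|\delta_H^+(X)|\le x(\delta^+(X))=b_j(X)\le r_j$. For each $i$, Proposition \ref{prop:cross} and $f_i\le x$ give
\[
f_i(\delta^-(X))\le f_i(\delta^+(X))+r_i\le r_j+r_i.
\]
By Equation \ref{eq:max}, each arc of $H$ carries at least one unit of some $f_i$. Thus $|\delta_H^-(X)|\le\sum_i(r_j+r_i)=pr_j+D$.
\end{proof}

We now merge the $p$ chains. The resulting theorem does not involve costs.

\begin{theorem}\label{thm:minimal}
The digraph $H$ has a carving of width at most $(4p+2)D$.
\end{theorem}
\begin{proof}
For each vertex $v$, let $\pi_j(v)$ be the least $i$ such that $v\in X^j_i$, and let $\pi(v)=(\pi_1(v),\dots,\pi_p(v))$. By Lemmas \ref{lem:critical} and \ref{lem:chain}, the two ends of an arc of $H$ have distinct vectors $\pi$. Order the vertices lexicographically by $\pi$, breaking ties arbitrarily.

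Let $Y$ be a prefix of this order and let $z$ be its last vertex. Consider an arc of $H$, in either direction, with ends $u\in Y$ and $v\notin Y$. Let $j$ be the first coordinate in which $\pi(u)$ and $\pi(v)$ differ. The vector $\pi(z)$ lies lexicographically between them. It therefore agrees with both in the first $j-1$ coordinates, and
\[
\pi_j(u)\le\pi_j(z)\le\pi_j(v),\qquad \pi_j(u)<\pi_j(v).
\]
If $\pi_j(z)<\pi_j(v)$, then $X^j_{\pi_j(z)}$ contains $u$ but not $v$. Otherwise $X^j_{\pi_j(z)-1}$ contains $u$ but not $v$.

So $\delta_H(Y)$ is covered by the boundaries of $2p$ tight sets, two for each scenario, and these sets depend only on $z$. By Lemma \ref{lem:narrow},
\[
|\delta_H(Y)|\le2\sum_{j=1}^p\bigl((p+1)r_j+D\bigr)=(4p+2)D.
\]
Take the carving whose sets $V(u)$ are the nonempty prefixes and the singletons. The flows $f_j$ are acyclic, so a single vertex is incident with at most $2D$ arcs of $H$. The bound follows.
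\end{proof}

\section{Unions of Shortest Paths}\label{sec:geodesic}

In this section $H$ is a digraph with positive arc lengths $\ell$, and $P_1,\dots,P_k$ are shortest paths of $H$ that together contain all its arcs. We replace each arc by one parallel copy for every path that uses it. This changes no distance and makes no cut smaller. We may therefore assume that the paths partition the arcs, so that Proposition \ref{prop:cross} applies. Each vertex is then incident with at most $2k$ arcs.

For a vertex $z$ and a real $R\ge0$ we let
\[
B^+(z,R)=\{v:\dist(z,v)\le R\},\qquad B^-(z,R)=\{v:\dist(v,z)\le R\},
\]
and $B(z,R)=B^+(z,R)\cap B^-(z,R)$. An arc is \emph{inside} a set if both its ends belong to the set. Our first lemma encloses a ball in a set that each path crosses a constant number of times on average.

\begin{lemma}\label{lem:ball}
For every vertex $z$ and every $R>0$ there is a set $S\supseteq B(z,R)$ such that $|\delta(S)|\le20k$ and the arcs inside $S$ have total length at most $4kR$.
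\end{lemma}
\begin{proof}
Let $P_i'$ be the subpath of $P_i$ between its first and last vertices in $B(z,2R)$, if it has such vertices. The ends of $P_i'$ are joined by a walk of length at most $4R$ through $z$. Since $P_i$ is a shortest path, $P_i'$ has length at most $4R$. All its vertices lie in the strong component of $z$.

Choose $\rho$ uniformly at random from $[R,2R]$, and let $S=B(z,\rho)$. Every arc inside $S$ belongs to some $P_i'$, which gives the bound on the total length.

If an arc has exactly one end in $S$, then one of the functions $\dist(z,\cdot)$ and $\dist(\cdot,z)$ is at most $\rho$ at one end and greater than $\rho$ at the other. Along an arc $e$, the function $\dist(z,\cdot)$ increases by at most $\ell(e)$. So it crosses the level $\rho$ upwards on $e$ with probability at most $\ell(e)/R$. The expected number of upward crossings on $P_i'$ is thus at most $4$. Upward and downward crossings alternate, so the expected number of all crossings is at most $9$.

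The function $\dist(\cdot,z)$ decreases by at most $\ell(e)$ along $e$, and the same argument gives at most $9$ crossings in expectation. Finally, at most two arcs of $P_i$ outside $P_i'$ have an end in $S$. Hence the expectation of $|\delta(S)|$ is at most $20k$, and some $\rho$ achieves this bound.
\end{proof}

The next lemma is a region growing argument in the style of \cite{LR}. The logarithm depends on $k$ rather than on $n$ because of the length bound in Lemma \ref{lem:ball}.

\begin{lemma}\label{lem:grow}
Let $R>0$, let $U$ be a set of vertices such that the arcs inside $U$ have total length at most $4kR$, and let $v\in U$. There is a set $X$ with $v\in X\subseteq U\cap B^+(v,R/2)$ such that the number of arcs from $X$ to $U\setminus X$ is at most
\[
\frac{4\ln(16k)}{R}\cdot L(X),
\]
where $L(X)$ is the total length of the arcs inside $U$ that have an end in $X$. The same holds with $B^-$ in place of $B^+$, counting the arcs from $U\setminus X$ to $X$.
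\end{lemma}
\begin{proof}
The two statements are symmetric, so we prove the first. Let $X_t$ be the set of vertices reachable from $v$ within $U$ by a path of length at most $t$. Let $\varphi(t)$ be the number of arcs from $X_t$ to $U\setminus X_t$, and let $\vol(t)=\int_0^t\varphi(\tau)\,d\tau$. An arc $e$ contributes to $\varphi$ on an interval of length at most $\ell(e)$, and only when its tail has been reached. Hence $\vol(t)\le L(X_t)\le4kR$.

It suffices to find $t\in[0,R/2]$ with $\varphi(t)\le(4\ln(16k)/R)\cdot\vol(t)$. Suppose there is none. Then $\varphi\ge1$ on this interval, so $\vol(R/4)\ge R/4$. Moreover,
\[
\ln\frac{\vol(R/2)}{\vol(R/4)}=\int_{R/4}^{R/2}\frac{\varphi(t)}{\vol(t)}\,dt>\ln(16k).
\]
This gives $\vol(R/2)>4kR$, a contradiction.
\end{proof}

We combine the two lemmas to obtain balanced cuts. Let $\kappa=32k\ln(16k)+41k$.

\begin{lemma}\label{lem:balanced}
Let $\mu$ be a nonnegative weighting of the vertices with total weight $1$, in which no vertex weighs more than $1/2$. There is a set $Y$ with $1/8\le\mu(Y)\le7/8$ and $|\delta(Y)|\le\kappa$.
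\end{lemma}
\begin{proof}
Suppose first that every strong component weighs at most $1/2$. Order the components topologically, and let $Y$ be the shortest prefix of weight at least $1/4$. Then $\mu(Y)<3/4$ and no arc enters $Y$. By Proposition \ref{prop:cross}, $|\delta(Y)|\le k$.

Otherwise, let $R$ be the least radius for which some ball $B(z,R)$ weighs more than $1/2$. Lengths are positive and no single vertex is that heavy, so $R>0$. For every vertex $v$ we have $\mu(B(v,R/2))\le1/2$. Consequently, at least one of $B^+(v,R/2)$ and $B^-(v,R/2)$ weighs at most $3/4$.

Let $S\supseteq B(z,R)$ be given by Lemma \ref{lem:ball}. We maintain a partition of $S$ into sets $U$, $Y^+$ and $Y^-$, starting with $U=S$. While both $Y^+$ and $Y^-$ weigh less than $1/8$, the set $U$ is nonempty, because $\mu(S)>1/2$. We then choose $v\in U$ and proceed as follows.
\begin{enumerate}
\item If $\mu(B^+(v,R/2))\le3/4$, take $X$ from the first part of Lemma \ref{lem:grow}. Mark the arcs from $X$ to $U\setminus X$, and move $X$ from $U$ to $Y^+$.
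\item Otherwise take $X$ from the second part of Lemma \ref{lem:grow}. Mark the arcs from $U\setminus X$ to $X$, and move $X$ from $U$ to $Y^-$.
\end{enumerate}
In both cases $X$ is nonempty and $\mu(X)\le3/4$. So the process stops, and then one of $Y^+$ and $Y^-$ has weight in $[1/8,7/8]$.

An arc counted in $L(X)$ is no longer inside $U$ once $X$ has been moved. The numbers $L(X)$ therefore sum to at most $4kR$, and at most $16k\ln(16k)$ arcs are marked.

Consider an arc from $Y^+$ to $S\setminus Y^+$. If its head was still in $U$ when its tail was moved, the arc was marked at that step. Otherwise its head had been moved to $Y^-$ earlier, while its tail was in $U$, and the arc was marked then. Hence $|\delta^+(Y^+)|\le16k\ln(16k)+20k$. Symmetrically, the same bound holds for $|\delta^-(Y^-)|$. By Proposition \ref{prop:cross}, both $|\delta(Y^+)|$ and $|\delta(Y^-)|$ are at most $2(16k\ln(16k)+20k)+k=\kappa$.
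\end{proof}

\begin{theorem}\label{thm:geodesic}
Let $H$ be a digraph with positive arc lengths whose arcs are covered by $k$ shortest paths of $H$. Then $H$ has a carving of width at most $8\kappa$, which is $O(k\log k)$ for $k\ge2$.
\end{theorem}
\begin{proof}
We show that every set $X$ with $|X|\ge2$ and $|\delta(X)|\le8\kappa$ can be split into two nonempty sets that satisfy the same bound on $\delta$. Applying this recursively to the whole vertex set gives the carving.

If $|\delta(X)|\le8\kappa-2k$, split off any single vertex. Otherwise $|\delta(X)|>4k$. For $v\in X$, let $\mu(v)$ be the fraction of the arcs of $\delta(X)$ that are incident with $v$, and let $\mu$ vanish outside $X$. No vertex weighs more than $1/2$, so Lemma \ref{lem:balanced} provides a set $Y$. Both $X\cap Y$ and $X\setminus Y$ have positive weight and are therefore nonempty. The boundary of each consists of at most $\frac78|\delta(X)|\le7\kappa$ arcs of $\delta(X)$ and at most $\kappa$ arcs of $\delta(Y)$.
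\end{proof}

\section{Finding Optimal Solutions of Small Width}\label{sec:dp}

In this section we treat a problem that contains both of our design problems. The input consists of a digraph $G=(V,E)$, scenarios $b_1,\dots,b_p$ of sizes $r_1,\dots,r_p$ with sum $D$, and a function $\gamma_e:\N^p\to\R_{\ge0}$ for each arc $e$. We assume that $\gamma_e(0)=0$, and that $\gamma_e$ is subadditive and nondecreasing in each coordinate.

A \emph{multiflow} is any function $f=(f_1,\dots,f_p):E\to\N^p$. Its balance is $\partial f=(\partial f_1,\dots,\partial f_p)$, and its cost is $\gamma(f)=\sum_e\gamma_e(f(e))$. Its \emph{support} is the digraph on $V$ formed by the arcs with $f(e)\ne0$. We call $f$ \emph{acyclic} if each $f_j$ is acyclic. We call it a \emph{solution} if $\partial f=b$, where $b=(b_1,\dots,b_p)$.

\begin{theorem}\label{thm:dp}
Let $w\in\N$ be given. Suppose that some acyclic solution of minimum cost has a support with a carving of width at most $w$. Then an acyclic solution of minimum cost can be found in time $(3^D|G|)^{O(w+D)}$.
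\end{theorem}
\begin{proof}
A \emph{state} is a function $\beta=(\beta_1,\dots,\beta_p):V\to\Z^p$ that is nonzero on at most $w+2D$ vertices and satisfies $|\beta_j(v)|\le r_j$ for all $j$ and $v$. Since $\prod_j(2r_j+1)\le3^D$, there are at most $(3^Dn+1)^{w+2D}$ states. The scenarios are nonzero on at most $2D$ vertices in total, so $b$ is a state.

Let $\val_0(\beta)$ be the least cost of a multiflow $f$ with balance $\beta$ that is nonzero on at most one arc and satisfies $f_j\le r_j$ for all $j$. If there is no such multiflow, let $\val_0(\beta)=\infty$. For $t=0,\dots,m-1$ we compute
\begin{equation}\label{eq:dp}
\val_{t+1}(\beta)=\min\bigl\{\val_t(\beta')+\val_t(\beta''):\ \beta',\beta''\text{ are states and }\beta'+\beta''=\beta\bigr\}.
\end{equation}
The zero state has value $0$, so values never increase with $t$. The table can be filled within the stated time.

\smallskip\noindent\emph{Every finite value is realized.}
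With each finite entry $\val_t(\beta)$ we store a multiflow of balance $\beta$ and cost at most $\val_t(\beta)$. For $t=0$ it exists by definition. In Equation \ref{eq:dp} we add the two multiflows stored for a minimizing pair. Their balances add up, and $\gamma(f'+f'')\le\gamma(f')+\gamma(f'')$ by subadditivity. The stored numbers are at most $2^mD$, so they have polynomially many bits. At the end we remove cycles from the multiflow stored for $\val_m(b)$, which does not increase its cost.

\smallskip\noindent\emph{The optimum is reached.}
Let $f$ be the solution in the hypothesis and let $H$ be its support. For a set $A$ of arcs of $H$, let $f^A$ agree with $f$ on $A$ and vanish elsewhere. Call $A$ \emph{good} if $\partial f^A$ is a state. Since $f_j$ is acyclic, $|\partial f^A_j(v)|\le r_j$ holds for every $A$. So goodness only depends on the number of vertices with nonzero balance.

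For a node $u$ of the carving, let $A(u)$ be the set of arcs of $H$ whose tail is in $V(u)$. Let $v$ be a vertex that is not the head of an arc in $\delta_H(V(u))$. If $v\in V(u)$, then all arcs of $H$ at $v$ belong to $A(u)$, and the balance of $f^{A(u)}$ at $v$ is $b(v)$. If $v\notin V(u)$, then none of them does, and the balance is $0$. Thus at most $w+2D$ vertices have nonzero balance, and $A(u)$ is good. Any set of arcs of $H$ with a common tail is also good, because it touches at most $D+1$ vertices.

At the root, $A(u)$ contains all arcs of $H$. At an inner node, $A(u)$ is the disjoint union of the sets at the two children. At a leaf, $A(u)$ can be split one arc at a time. Discarding empty sets, we obtain a recursive bipartition of the arcs of $H$ into good sets that ends in single arcs.

Cost is additive over disjoint sets of arcs. By induction on $|A|$, each set $A$ of this bipartition therefore satisfies
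\[
\val_{|A|-1}(\partial f^A)\le\gamma(f^A).
\]
At the root this gives $\val_m(b)\le\gamma(f)$. Hence the solution returned has minimum cost.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:concave}}\label{sec:proofs}

Both theorems follow by checking the hypothesis of Theorem \ref{thm:dp}.

\paragraph{Proof of Theorem \ref{thm:main}.}
Let $\gamma_e(y_1,\dots,y_p)=c_e(\max_jy_j)$. This function is nondecreasing. It is subadditive because the maximum is subadditive and $c_e$ is nondecreasing and subadditive.

A solution $f$ defines the feasible capacity vector $\max_jf_j$, whose cost is $\gamma(f)$. Conversely, every feasible capacity vector bounds a solution of no greater cost. So the two problems have the same optimum. It is attained, since capacities above $D$ are never needed.

Among the feasible vectors of minimum cost, let $x$ have the least sum of entries. Since the costs are nondecreasing, $x$ is minimal. Choose acyclic $b_j$-flows $f_j\le x$. By Equation \ref{eq:max}, they form a solution of minimum cost whose support consists of the arcs with $x(e)>0$. By Theorem \ref{thm:minimal}, this support has a carving of width at most $w=(4p+2)D$.

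Theorem \ref{thm:dp} now finds a solution of minimum cost in time $(3^D|G|)^{O(pD)}$, and we return its arcwise maximum. As $p\le D$, the running time is $F(D)\cdot|G|^{O(pD)}$. \qed

\paragraph{Proof of Theorem \ref{thm:concave}.}
We first recall why single paths suffice. Take any routing and remove its cycles. The flow of commodity $i$ is then $d_i$ times a convex combination of paths. Choose one path per commodity at random according to these combinations. The expected load of each arc is its load in the routing. By concavity, the expected cost is at most the cost of the routing. Hence some optimal routing uses one path per commodity.

Among these routings, let $P_1,\dots,P_k$ minimize $\sum_i|E(P_i)|$. Let $x$ be its loads, and let $H$ be the digraph on $V$ formed by the arcs of these paths. For each arc $e$ of $H$ we have $x(e)>0$. Since $c_e$ is concave and nondecreasing, there is a real $\lambda(e)\ge0$ with
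\[
c_e(y)\le c_e(x(e))+\lambda(e)\,(y-x(e))\qquad\text{for all }y\ge0.
\]
Let $P$ be any path from $s_i$ to $t_i$ in $H$. By this inequality, replacing $P_i$ with $P$ changes the cost by at most $d_i(\lambda(P)-\lambda(P_i))$. Optimality gives $\lambda(P)\ge\lambda(P_i)$. If equality holds, the new routing is also optimal, so $P$ has at least as many arcs as $P_i$.

There are finitely many paths. Thus for a small enough $\varepsilon>0$, every $P_i$ is a shortest path of $H$ with respect to the positive lengths $\ell(e)=\lambda(e)+\varepsilon$. By Theorem \ref{thm:geodesic}, $H$ has a carving of width at most $w=\lceil8\kappa\rceil$. This number depends only on $k$, so the algorithm never needs the lengths $\ell$.

Now let $b_i$ send one unit from $s_i$ to $t_i$, and let $\gamma_e(y_1,\dots,y_k)=c_e(\sum_id_iy_i)$. A concave function with $c_e(0)=0$ is subadditive, so $\gamma_e$ is subadditive and nondecreasing. The acyclic solutions are exactly the routings with one path per commodity, and the two notions of cost agree. Theorem \ref{thm:dp}, with $p=D=k$, finds an optimal one in time $F(k)\cdot|G|^{O(k\log k)}$. \qed

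\section{Proof of Proposition \ref{prop:hard}}\label{sec:hard}

We reduce from the problem of deciding whether a digraph $G_0$ has arc-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$, which is NP-complete \cite{FHW}. Let $e_1,\dots,e_m$ be the arcs of $G_0$, and let $M=4m$.

Replace each arc $e_j=uv$ with a path $u,\,y_j,\,y_j',\,z_j,\,z_j',\,v$ through four new vertices. The arcs $y_jy_j'$ and $z_jz_j'$ have \emph{level} $j$ and cost $M^j\lceil x/3\rceil$. For $1\le j<m$, add \emph{connectors} $y_{j+1}'y_j$ and $z_j'z_{j+1}$, each of cost $\lceil x/2\rceil$. All other arcs are free. The numbers involved have polynomially many bits.

There are two \emph{heavy} commodities of demand $2$, one from $y_m$ to $y_1'$ and one from $z_1$ to $z_m'$. There are two \emph{light} commodities of demand $1$, one from $s_1$ to $t_1$ and one from $s_2$ to $t_2$. We claim that the disjoint paths exist if and only if some routing with one path per commodity costs at most
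\[
K=2\sum_{j=1}^mM^j+2(m-1).
\]

Given disjoint paths, route the light commodities along them and the heavy commodities along the connectors. Each connector has load $2$ and each level arc has load $2$ or $3$. The cost is $K$.

Conversely, consider a routing of cost at most $K$, with heavy paths $P$ from $y_m$ and $Q$ from $z_1$. We show by downward induction on $j$ that $P$ begins with $y_m,y_m',\dots,y_j,y_j'$ and that $Q$ ends with $z_j,z_j',\dots,z_m,z_m'$. For $j=m$ this holds because $y_m$ has only one leaving arc and $z_m'$ has only one entering arc.

Suppose that it holds for some $j\ge2$. The arcs of level at least $j$ then cost at least $2\sum_{i\ge j}M^i$. The rest of the budget is
\[
2\sum_{i<j}M^i+2(m-1)\le\tfrac23M^j+\tfrac18M^j<M^j.
\]
So no arc of level $j$ has load $4$ or more, and in particular $P$ and $Q$ share no such arc. If $P$ went from $y_j'$ to $z_j$, it would have to use $z_jz_j'$, which lies on $Q$. Hence $P$ continues with $y_{j-1},y_{j-1}'$. If $Q$ entered $z_j$ from $y_j'$, it would have used $y_jy_j'$, which lies on $P$. Hence $Q$ arrives through $z_{j-1},z_{j-1}'$. This completes the induction.

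The heavy paths alone therefore cost $K$. It follows that no light path uses a connector and that no level arc lies on both light paths. The light paths thus correspond to arc-disjoint paths of $G_0$. \qed

\section{Conclusion}\label{sec:conclusion}

In this work we showed that integral network synthesis in digraphs with subadditive costs is solvable in polynomial time for any constant total requirement. This settles 2-SCSS-$(k_1,k_2)$ for all fixed $k_1$ and $k_2$. We also showed that concave cost flow problems in digraphs are solvable in polynomial time for any fixed number of commodities. In both cases the input is unrestricted, and it is the optimum that has a decomposition which paths cross only a few times.

We have not determined the best exponents. For two scenarios our exponent is linear in the total requirement, as in the special case of \cite{CEHKKS}. For $p$ scenarios of size one it is quadratic in $p$, while a linear bound is known \cite{FR,FM}. We leave open whether every minimal capacity vector has a carving of width $O(D)$. It would also be interesting to know whether the factor $\log k$ in the exponent of Theorem \ref{thm:concave} can be removed.

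\end{document}
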